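\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pk}{para-K\"ahler }

\title{Normal forms of pc-projectively equivalent \pk and para-K\"ahler-Einstein metrics in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
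\maketitle

\begin{abstract}
Pairs of \pk metrics with the same $\T$-planar curves are encoded by Benenti tensors. Manno and Salis gave a list of normal forms for non-parallel Benenti tensors in dimension four. We solve the problem in every dimension: near each point of an open dense set, the metric and the tensor are given by a single formula, and we determine a complete set of local invariants. We then characterize the Einstein metrics and the Einstein pairs. In dimension four the formula yields two families absent from the known list, one of which had been claimed not to exist, and it answers a question of Manno and Salis on the coexistence of local types. The proof applies also to indefinite K\"ahler metrics, where it adds a missing family to the normal forms of Bolsinov, Matveev and Rosemann.
\end{abstract}

\section{Introduction}

\emph{Pc-projective geometry} \cite{ms} is the para-complex counterpart of c-projective geometry \cite{bmr,cemn}, or equivalently of the theory of Hamiltonian $2$-forms \cite{acg}. Its basic local problem is to describe all pairs of \pk metrics having the same $\T$-planar curves. This is the problem studied here.

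\subsection{Basic definitions}

A \emph{\pk manifold} $(M,g,\T)$ is a $2n$-dimensional pseudo-Riemannian manifold with a field of endomorphisms $\T$ such that $\T^2=\Id$, $g(\T\cdot,\T\cdot)=-g$ and $\nabla\T=0$, where $\nabla$ is the Levi-Civita connection. Given the first two conditions, the third holds if and only if the isotropic distributions $T^\pm=\ker(\T\mp\Id)$ are involutive and $\omega=g(\T\cdot,\cdot)$ is closed. We write $X^\pm$ for the components of a vector $X$ in $T^\pm$.

A curve is \emph{$\T$-planar} if its acceleration is a combination of $\dot\gamma$ and $\T\dot\gamma$. Two \pk metrics on $(M,\T)$ are \emph{pc-projectively equivalent} if they have the same $\T$-planar curves. Let $\A(g,\T)$ be the space of $g$-symmetric fields of endomorphisms $A$ that commute with $\T$ and satisfy
\begin{equation}\label{eq:A}
(\nabla_XA)Y=g(X,Y)\,V^s+g(V,Y)\,X^s\qquad\text{for all $X$, all $Y\in T^s$ and $s=\pm$},
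\end{equation}
where $V=\frac12\grad\tr A$. This is the equation of \cite[Section 1.3.1]{ms}, evaluated on $T^\pm$. The invertible elements of $\A(g,\T)$ are the \emph{Benenti tensors}. They parametrize the metrics equivalent to $g$ through $\hat g=(\det A)^{-1/2}g(A^{-1}\cdot,\cdot)$, and $A$ is parallel exactly when $g$ and $\hat g$ have the same connection \cite{ms}. The task is therefore to classify, up to local diffeomorphisms, the triples $(g,\T,A)$ with $A\in\A(g,\T)$ non-parallel.

\subsection{Motivations}

For positive definite K\"ahler metrics the corresponding problem was solved by Apostolov, Calderbank and Gauduchon \cite{acg}. Bolsinov, Matveev and Rosemann \cite{bmr} treated K\"ahler metrics of arbitrary signature. In the \pk case the basic equations have been studied under the name of holomorphically projective mappings of hyperbolic K\"ahler spaces, see e.g. \cite{hin}. The only classification we know of is that of Manno and Salis \cite[Theorem 2]{ms}, in dimension four.

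They observed that an eigenvalue of $A$ can have a non-zero isotropic gradient. In that case the orbits of the canonical Killing vector fields are degenerate, and the quotient metric on which \cite{bmr} relies does not exist. Accordingly, \cite{ms} treats each configuration of the gradients separately. The number of configurations grows with the dimension, and constant eigenvalues can acquire Jordan blocks. Our aim is a description that does not need to distinguish these cases.

\subsection*{Notation and conventions}

Everything is smooth, $M$ is connected and $n\ge2$. Tensors are extended $\C$-linearly, and $T^\pm$ are regarded as subbundles of $T^\C M$. Signs $\pm$ are identified with $\pm1$, and $\ii=\sqrt{-1}$. A $1$-form $\alpha$ has \emph{type} $s$ if $\alpha\circ\T=s\alpha$. We put $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. There is no summation over repeated indices, and pull-back signs are omitted.

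\subsection{Description of the main results}

\subsubsection{Preliminary notions: regular points and models}

For $A\in\A(g,\T)$ let $P(t)=\det(t-A|_{T^+})$. Since $g$ pairs $T^+$ with $T^-$, this is also the characteristic polynomial of $A|_{T^-}$. Let $P_0\in\R[t]$ be the monic greatest common divisor of the polynomials $P|_p$, $p\in M$, and write
\begin{equation}\label{eq:chi}
P=P_0\,\chi,\qquad \chi(t)=\prod_{i=1}^\ell(t-\rho_i)=\sum_{r=0}^\ell(-1)^r\mu_r\,t^{\ell-r},\qquad\mu_0=1 .
\end{equation}
By \eqref{eq:A}, $A$ is parallel if and only if $\ell=0$. A point is \emph{regular} if, at that point, the $\rho_i$ are distinct, $P_0(\rho_i)\neq0$ and $d\rho_i\ne0$ for all $i$. We set
$$
\chi_i(t)=\prod_{j\ne i}(t-\rho_j),\qquad \Delta_i=\chi_i(\rho_i),\qquad \partial_i\mu_r=\frac{\partial\mu_r}{\partial\rho_i}.
$$

A \emph{model} is built from an integer $1\le\ell\le n$ and the following data.
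\begin{itemize}
\item A connected \pk manifold $(S,g_S,\T_S)$ of dimension $2(n-\ell)$, possibly a point, with a parallel $g_S$-symmetric endomorphism $A_S$ commuting with $\T_S$. For a polynomial $q$ we put $g_S[q]=g_S(q(A_S)\cdot,\cdot)$ and $\omega_S[q]=\omega_S(q(A_S)\cdot,\cdot)$.
\item A small domain $U\subset\R^\ell$, with coordinates $\mu_1,\dots,\mu_\ell$, on which the roots $\rho_i$ of $\chi$ are distinct and are not eigenvalues of $A_S$. The index $\bar\imath$ is defined by $\rho_{\bar\imath}=\overline{\rho_i}$.
\item Signs $\eps_i=\eps_{\bar\imath}$ and functions $F_i$ of one variable. If $\rho_i$ is real, $F_i$ is real and smooth. Otherwise $F_i$ is holomorphic and $F_{\bar\imath}(\bar z)=\overline{F_i(z)}$. \emph{The $F_i$ may have zeros, and may vanish identically.}
\end{itemize}
The $2$-forms $\omega_S[t^k]$ are parallel, hence closed. After shrinking $S$ we can thus choose $1$-forms $\alpha_r$ on $S$ such that the forms $\theta_r=dx_r+\alpha_r$ on $U\times\R^\ell\times S$, where $x_1,\dots,x_\ell$ are the coordinates of the second factor, satisfy
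\begin{equation}\label{eq:dtheta}
d\theta_r=(-1)^r\omega_S[t^{\ell-r}],\qquad r=1,\dots,\ell .
\end{equation}
Let $\vt_i=\sum_r\partial_i\mu_r\,\theta_r$ and let $\pi$ be the projection onto $S$. The model is the triple $(g,\T,A)$ of real tensors given by $\omega=g(\T\cdot,\cdot)$ and
\begin{gather}
g=g_S[\chi]+\sum_{i=1}^\ell\Big(2\eps_i\,d\rho_i\,\vt_i-\frac{F_i(\rho_i)}{\Delta_i}\,\vt_i^2\Big),\label{eq:g}\\
\omega=\omega_S[\chi]+\sum_{i=1}^\ell d\rho_i\wedge\vt_i=\omega_S[\chi]+\sum_{r=1}^\ell d\mu_r\wedge\theta_r,\label{eq:om}\\
d\rho_i\circ A=\rho_i\,d\rho_i,\qquad\vt_i\circ A=\rho_i\,\vt_i,\qquad\pi_*\circ A=A_S\circ\pi_* .\label{eq:Amod}
\end{gather}

\subsubsection{Main theorems}

\begin{thm}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Every model is a \pk structure with a non-parallel $A\in\A(g,\T)$, and all its points are regular.
\item[(ii)] Let $(M,g,\T)$ be a \pk manifold of dimension $2n$ and let $A\in\A(g,\T)$ be non-parallel. The regular points form an open dense set, and near each of them $(g,\T,A)$ is equivalent to a model.
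\item[(iii)] Two germs of models are equivalent if and only if, after renumbering, they have the same values $\rho_i$ at the base point, the same germs of the $F_i$ at these values, equivalent germs of $(g_S,\T_S,A_S)$, and the same $\eps_i$ for every $i$ such that $F_i(\rho_i)=0$ at the base point.
\end{enumerate}
\end{thm}

As in \cite{bmr}, the lower-dimensional parallel structure $(g_S,\T_S,A_S)$ is a free datum, and no normal form is claimed at non-regular points.

The list in \cite{ms} is organized by the dimension of $D=\operatorname{span}\{\grad\mu_r,\ \T\grad\mu_r\}_{r=1}^\ell$. It is refined by the \emph{configuration} of the eigenvalues, which records whether they are real and whether each gradient is zero, non-isotropic, in $T^+\setminus\{0\}$ or in $T^-\setminus\{0\}$.

\begin{cor}\label{cor:four}
In a model, $\dim D=\ell+\#\{i: F_i(\rho_i)\ne0\}$. In dimension four:
\begin{enumerate}
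\item[(i)] there are non-parallel Benenti tensors with $\dim D=3$ everywhere, and others with non-real eigenvalues and $\dim D=2$ everywhere;
\item[(ii)] two configurations can occur, for one Benenti tensor, on open subsets of the same connected manifold if and only if they have the same number of non-constant eigenvalues.
\end{enumerate}
\end{cor}

Both families in (i) are absent from \cite[Theorem 2]{ms}, which states that $\dim D=3$ is impossible. Remark \ref{rem:sign} locates the discrepancy. Part (ii) answers the question raised in \cite[Section 5.2]{ms}.

Next we consider the Einstein condition. If $c\in\R$ is not an eigenvalue of $A$, the metric defined by the Benenti tensor $A-c\,\Id$ is, up to a constant factor,
$$
\hat g_c=\chi(c)^{-1}\,g\big((c-A)^{-1}\cdot,\cdot\big).
$$

\begin{thm}\label{thm:einstein}
Let $(g,\T,A)$ be a model.
\begin{enumerate}
\item[(i)] $\Ric=\lambda g$ if and only if there is a real polynomial $Q(t)=\lambda t^\ell+\dots$ of degree at most $\ell$ such that
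$$
(P_0F_i)'=-2P_0\,Q\quad\text{for all $i$},\qquad \Ric_S=g_S[Q].
$$
\item[(ii)] Suppose that $g$ is Einstein. Then $\hat g_c$ is Einstein if and only if all the $F_i$ are restrictions of one real polynomial $F$ with $F(A_S)=0$. In this case the Einstein constant of $\hat g_c$ is $-\frac{n+1}{2}F(c)$.
\end{enumerate}
\end{thm}

This solves in all dimensions the problem considered for $n=2$ in \cite[Section 7]{ms}. The condition in (ii) does not involve $c$, so it describes explicitly the non-affine Einstein families of \cite[Theorem 1]{ms}. By (i), an Einstein metric is Ricci-flat as soon as one non-constant eigenvalue has isotropic gradient on an open set, because then some $F_i$ vanishes on an open set and $Q=0$.

Finally, let $(M,g,J)$ be a K\"ahler manifold of any signature. With $\T=\ii J$, equation \eqref{eq:A} becomes the equation of c-projective equivalence. Regular points are defined as before.

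\begin{thm}\label{thm:kahler}
Let $A$ be a non-parallel Hermitian solution of \eqref{eq:A} on a K\"ahler manifold of any signature. The regular points form an open dense set. Near each of them the K\"ahler form and $A$ are given by \eqref{eq:dtheta}, \eqref{eq:om}, \eqref{eq:Amod}, and
\begin{equation}\label{eq:gK}
g=g_S[\chi]+\sum_{\rho_j\in\R}\Big(\frac{\Delta_j}{F_j(\rho_j)}\,d\rho_j^2+\frac{F_j(\rho_j)}{\Delta_j}\,\vt_j^2\Big)
+\sum_{\rho_j\notin\R}\Big(2\ii\eps_j\,d\rho_j\,\vt_j+\frac{F_j(\rho_j)}{\Delta_j}\,\vt_j^2\Big).
\end{equation}
The data are as above, except that $S$ is K\"ahler, $F_j$ has no zeros for real $\rho_j$, and $\eps_{\bar\jmath}=-\eps_j$ for non-real $\rho_j$. Conversely, all such data define a K\"ahler structure and a solution of \eqref{eq:A}. Theorem \ref{thm:einstein} holds for these metrics without change.
\end{thm}

\subsubsection{Differences with earlier classifications and strategy}

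Where no $F_i$ vanishes, \eqref{eq:g} can be diagonalized and is the \pk analogue of the normal forms of \cite{acg,bmr}. We take from those papers the Killing potentials $\mu_r$, the forms $\theta_r$ and the term $g_S[\chi]$. For positive definite K\"ahler metrics, Theorem \ref{thm:einstein}(i) is in \cite{acg}; see \cite{cemn,cmr} for results related to (ii).

The device of making a metric linear in the $F_i$ by means of null coordinates comes from relativity. Chen and L\"u \cite{cl} applied it to Kerr-NUT-(A)dS metrics. Frolov, Krtou\v s and Kubiz\v n\'ak \cite{fkk} used it to construct examples of Killing-Yano tensors with null eigenvalues.

What we prove is that, for equation \eqref{eq:A}, such coordinates exist near every regular point. In place of the orthogonal complement of the Killing orbits, we use an isotropic line in each eigenspace on which $d\rho_i\neq0$. These lines are always transverse to the orbits, and they turn out to carry commuting vector fields.

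In the K\"ahler case, the normal forms of \cite{bmr} correspond to \eqref{eq:gK} with all $F_j\ne0$. The case where $F_j$ vanishes for a non-real $\rho_j$ does occur, and it is not covered by Theorems 1.4 and 1.5 of the arXiv version of \cite{bmr}; see Example \ref{ex:flat}. It does not occur on closed manifolds (Proposition \ref{prop:closed}), which are the subject of the global results of that paper.

\subsection{Structure of the paper}

Section \ref{sec:prelim} deals with the canonical Killing vector fields and the eigenvalues of $A$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Corollary \ref{cor:four} in Section \ref{sec:four}. Sections \ref{sec:einstein} and \ref{sec:kahler} contain the proofs of Theorems \ref{thm:einstein} and \ref{thm:kahler}.

\section{Preliminary results for the proof of Theorem \ref{thm:main}}\label{sec:prelim}

Most statements of this section have K\"ahler counterparts in \cite{acg,bmr,cemn}, and some appear in \cite{ms}. We give full proofs, since we must make sure that they hold for isotropic gradients.

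\subsection{A first-order criterion and the canonical Killing vector fields}

\begin{lemma}\label{lem:crit}
On a \pk manifold of any dimension, let $A$ be $g$-symmetric and commute with $\T$, and let $V$ be a vector field. Then \eqref{eq:A} holds if and only if
\begin{equation}\label{eq:crit}
d(\alpha\circ A)(X,Y)-d\alpha(X,AY)=g(X,Y)\,\alpha(V)
\end{equation}
for $s=\pm$, all $\alpha$ of type $s$, $X\in T^{-s}$ and $Y\in T^s$. It suffices to check \eqref{eq:crit} on a coframe, and it forces $V=\frac12\grad\tr A$.
\end{lemma}
\begin{proof}
As $\nabla$ preserves types, $d\gamma(X,Y)=(\nabla_X\gamma)(Y)$ for every $\gamma$ of type $s$. So the left-hand side of \eqref{eq:crit} is $\alpha((\nabla_XA)Y)$, and \eqref{eq:crit} is the case $X\in T^{-s}$ of \eqref{eq:A}. The other case follows from it: for $X,Y\in T^s$ and $Z\in T^{-s}$,
$$
g((\nabla_XA)Y,Z)=g(Y,(\nabla_XA)Z)=g(X,Z)\,g(V,Y).
$$
The last claim is the trace of \eqref{eq:A}.
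\end{proof}

In the rest of this section $A\in\A(g,\T)$.

\begin{lemma}\label{lem:killing}
For $t\in\C$, the field $W=\grad P(t)$ satisfies
\begin{equation}\label{eq:W}
(t-A)W=-P(t)\,V,
\end{equation}
and $K=\T W$ preserves $g$, $\T$ and $A$. The fields $K_r=\T\grad\mu_r$ preserve them as well.
\end{lemma}
\begin{proof}
The claims on $W$ and $K$ are polynomial in $t$, so we may assume that $B=(t-A)^{-1}$ exists near a given point. Write $P=P(t)$. By \eqref{eq:A},
$$
dP(X)=-P\tr(B\,\nabla_XA|_{T^+})=-P\big(g(X,BV^+)+g(V,BX^+)\big)=-P\,g(BV,X),
$$
which is \eqref{eq:W}.

Let $X,Y,Z\in T^s$. The curvature operators preserve the isotropic bundle $T^s$, so $R(Z,X)=0$ by pair symmetry. Hence $(\nabla^2_{Z,X}A)Y=g(\nabla_ZV,Y)X$ is symmetric in $X$ and $Z$. Since $n\ge2$, this gives $g(\nabla_ZV,Y)=0$. Thus $\nabla V$ commutes with $\T$. For $X\in T^{-s}$ we now obtain
$$
\nabla_XW^s=P\,g(BV,X)BV^s-P\,B(\nabla_XA)BV^s=0 .
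$$
So the symmetric endomorphism $\nabla W$ commutes with $\T$, and $K$ is Killing. As $\omega(K,\cdot)=dP$, the field $K$ preserves $\omega$, and therefore $\T$.

Differentiate \eqref{eq:W} along $X\in T^s$ and take the component in $T^s$:
$$
(t-A)\nabla_XW+NX=g(V,W^s)X-P\,\nabla_XV,\qquad\text{where } NX:=g(W,X)V^s .
$$
The symmetry of $B$ gives $g(V,W^+)=g(V,W^-)$, so $(t-A)\circ\nabla W+N$ is $g$-symmetric. This means that $[\nabla W,A]=N^*-N$, where $N^*X=g(V,X)W^s$ for $X\in T^s$. On the other hand, \eqref{eq:A} gives $\nabla_KA=\T(N^*-N)$. Hence $\Lie_KA=\nabla_KA-[\nabla K,A]=0$.

Finally, each $\mu_r$ is a linear combination, with constant coefficients, of the coefficients of $P$.
\end{proof}

\subsection{Eigenvalues and regular points}

\begin{prop}\label{prop:dense}
The set of regular points is open and dense.
\end{prop}
\begin{proof}
Openness is clear. On an open dense set the number of distinct roots of $P$ is locally constant. There the roots are locally smooth functions, with constant multiplicities in $P$ and in $\chi$. Let $\rho$ be such a root of $\chi$.

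Suppose that $\rho$ equals a constant $c$ on an open set. The coefficients of the remainder of $P$ modulo $(t-c)P_0$ vanish on that set. By Lemma \ref{lem:killing}, $\T\grad f$ is Killing for each such coefficient $f$. A Killing field that vanishes on an open set vanishes on $M$, so the remainder is zero everywhere. This contradicts the definition of $P_0$. Hence $d\rho\neq0$ and $P_0(\rho)\ne0$ on an open dense subset of the domain of $\rho$.

Suppose that $\rho$ has multiplicity $m\geq2$ in $P$ near a point $p$ with $d\rho\ne0$. Then $K(t)=\T\grad P(t)$ vanishes for $t=\rho$ at every point near $p$. As a polynomial in $t$ it is not zero at $p$, because $dP(t)/P(t)$ has residue $-m\,d\rho$ at $t=\rho$. Choose a geodesic $\gamma$ through $p$ such that, at $p$, $d\rho(\dot\gamma)\ne0$ and the polynomial $q(t)=g(K(t),\dot\gamma)$ is not zero. Since $K(t)$ is Killing, $q$ is constant along $\gamma$. It vanishes at the infinitely many values taken by $\rho$ along $\gamma$, a contradiction.
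\end{proof}

Near a regular point there is an orthogonal $\T$-invariant splitting
$$
T^\C M=E\oplus H,\qquad E=E_1\oplus\dots\oplus E_\ell,\qquad E_i=\ker(A-\rho_i),\qquad H=\ker P_0(A).
$$
Each $E_i$ is the sum of two isotropic lines $E_i^\pm\subset T^\pm$. Put $G_i=\grad\rho_i$ and $Z_i=\T G_i$. Equation \eqref{eq:W} reads $\sum_iG_i+\sum_i(t-\rho_i)^{-1}(\rho_i-A)G_i=V$, so
$$
G_i\in E_i\setminus\{0\},\qquad V=\sum_iG_i .
$$
In particular $d\rho_i$ vanishes on $E_i^\perp$ and on $Z_i$, and the $d\rho_i$ are independent. The matrix $(\partial_i\mu_r)$ is invertible, so the fields $K_r=\sum_i\partial_i\mu_r\,Z_i$ are independent and have the same span as the $Z_i$.

If $Y$ is a section of $E_i^s$, differentiating $AY=\rho_iY$ gives
\begin{equation}\label{eq:eig}
(\rho_i-A)\nabla_XY=g(X,Y)\,V^s+d\rho_i(Y)\,X^s-d\rho_i(X)\,Y .
\end{equation}

\begin{lemma}\label{lem:F}
Near a regular point, $\Delta_i\,g(G_i,G_i)=F_i(\rho_i)$ for functions $F_i$ as in the definition of a model.
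\end{lemma}
\begin{proof}
Let $f=\Delta_i\,g(G_i,G_i)$. Add the equations \eqref{eq:eig} for $X=G_i$ and $Y=G_i^\pm$. Modulo $E_i$ we get
$$
\grad g(G_i,G_i)=2\nabla_{G_i}G_i\equiv g(G_i,G_i)\sum_{j\ne i}\frac{G_j}{\rho_i-\rho_j},
\qquad\text{while}\qquad
\grad\Delta_i\equiv-\Delta_i\sum_{j\ne i}\frac{G_j}{\rho_i-\rho_j}.
$$
Thus $\grad f\in E_i$. The $K_r$ preserve $f$, so $\grad f\perp Z_i$. In the non-degenerate plane $E_i$, the vectors orthogonal to $Z_i\ne0$ are the multiples of $G_i$, whether or not $G_i$ is isotropic. Hence $df$ is a multiple of $d\rho_i$, and locally $f=F_i(\rho_i)$. If $\rho_i$ is not real, $d\rho_i$ and $d\overline{\rho_i}$ are independent, so $F_i$ is holomorphic. The reality conditions hold because $g$ is real.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The models are solutions: proof of (i)}\label{sec:models}

We write $F_i$ for $F_i(\rho_i)$ and put
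$$
\eta_i=\frac{\vt_i}{\Delta_i},\qquad\beta_i=d\rho_i-\frac{\eps_i}2F_i\,\eta_i,\qquad\omega_i=d\rho_i\wedge\vt_i=\beta_i\wedge\vt_i .
$$
Then $g=g_S[\chi]+\sum_i2\eps_i\beta_i\vt_i$ and $\omega=\omega_S[\chi]+\sum_i\beta_i\wedge\vt_i$. It follows that $g$ is non-degenerate, that $\beta_i$ has type $\eps_i$, that $\eta_i$ has type $-\eps_i$, and that forms pulled back from $S$ keep their type. In particular $\T^2=\Id$ and $g(\T\cdot,\T\cdot)=-g$. Moreover $A$ is $g$-symmetric and commutes with $\T$. By \eqref{eq:dtheta} and \eqref{eq:om}, $d\omega=0$.

The identities $\partial_j\mu_r-\partial_i\mu_r=(\rho_i-\rho_j)\,\partial_i\partial_j\mu_r$ and $\partial_i\chi=-\chi_i$ give
$$
d\vt_i=\sum_{j\ne i}\frac{d\rho_j\wedge(\vt_j-\vt_i)}{\rho_i-\rho_j}-\omega_S[\chi_i].
$$
Since $d\Delta_i/\Delta_i=\sum_{j\ne i}(d\rho_i-d\rho_j)/(\rho_i-\rho_j)$, we deduce
\begin{equation}\label{eq:struct}
\Delta_i\,d\eta_i=\sum_{j\ne i}\frac{\omega_j-\omega_i}{\rho_i-\rho_j}-\omega_S[\chi_i],
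\qquad
d\beta_i=-\frac{\eps_i}2\Big(\frac{F_i'}{\Delta_i}\,\omega_i+F_i\,d\eta_i\Big).
\end{equation}
These $2$-forms vanish on $T^+\times T^+$ and on $T^-\times T^-$. As $\T_S$ is integrable, $T^\pm$ are involutive. So $(g,\T)$ is para-K\"ahler.

We now verify \eqref{eq:crit} with $V=\sum_iG_i$, where $G_i=\grad\rho_i$. The field $Z_i=\T G_i$ satisfies $\omega(Z_i,\cdot)=d\rho_i$, so $\vt_j(Z_i)=-\delta_{ij}$, $d\rho_j(Z_i)=0$ and $\pi_*Z_i=0$. Therefore
\begin{equation}\label{eq:Gi}
\eta_j(G_i)=\frac{\eps_i}{\Delta_i}\,\delta_{ij},\qquad\beta_j(G_i)=\frac{F_i}{2\Delta_i}\,\delta_{ij},\qquad\pi_*G_i=0 .
\end{equation}
If $\alpha$ is pulled back from $S$, the right-hand side of \eqref{eq:crit} is zero. So is the left-hand side, by Lemma \ref{lem:crit} applied to the parallel tensor $A_S$.

If $\alpha$ is $\eta_i$ or $\beta_i$, then $\alpha\circ A=\rho_i\alpha$ and $\alpha(X)=0$. The left-hand side of \eqref{eq:crit} is then
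\begin{equation}\label{eq:lhs}
(d\rho_i\wedge\alpha)(X,Y)+d\alpha\big(X,(\rho_i-A)Y\big).
\end{equation}
We have $\omega_i(\cdot,(\rho_i-A)\cdot)=0$, and \eqref{eq:struct} gives $\Delta_i\,d\eta_i(\cdot,(\rho_i-A)\cdot)=\omega-\omega_i$. Hence:
\begin{itemize}
\item for $\alpha=\eta_i$ we have $X\in T^{\eps_i}$, and \eqref{eq:lhs} equals $\frac1{\Delta_i}\omega(X,Y)=\frac{\eps_i}{\Delta_i}g(X,Y)$;
\item for $\alpha=\beta_i$ we have $X\in T^{-\eps_i}$, and \eqref{eq:lhs} equals $-\frac{\eps_iF_i}{2\Delta_i}\omega(X,Y)=\frac{F_i}{2\Delta_i}g(X,Y)$.
\end{itemize}
By \eqref{eq:Gi}, both values are $g(X,Y)\alpha(V)$. Thus $A\in\A(g,\T)$. Clearly $P_0(t)=\det(t-A_S|_{T_S^+})$, all points are regular, and $A$ is not parallel. \qed

\subsection{Reduction to a model: proof of (ii)}\label{sec:reduction}

In view of Proposition \ref{prop:dense}, we work near a regular point. Since $d\rho_i$ does not vanish on $E_i$, we can choose a sign $\eps_i$ such that it does not vanish on the line $E_i^{\eps_i}$. As $\T$ is real, we can take $\eps_{\bar\imath}=\eps_i$. Let $e_i$ be the section of $E_i^{\eps_i}$ with $d\rho_i(e_i)=1$. Then $e_i,Z_i$ is a frame of $E_i$, and
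$$
g(e_i,e_i)=0,\qquad g(e_i,Z_i)=-\eps_i,\qquad g(Z_i,Z_i)=-\frac{F_i(\rho_i)}{\Delta_i},\qquad\omega(e_i,Z_i)=-1,
$$
with $F_i$ given by Lemma \ref{lem:F}. Let $\vt_i$ be the $1$-form that vanishes on $E_i^\perp$ and on $e_i$ and has $\vt_i(Z_i)=-1$. Then $\vt_i\circ A=\rho_i\vt_i$, $d\rho_i\circ A=\rho_i\,d\rho_i$ and
\begin{equation}\label{eq:partial}
g=g|_H+\sum_i\Big(2\eps_i\,d\rho_i\,\vt_i-\frac{F_i(\rho_i)}{\Delta_i}\vt_i^2\Big),\qquad\omega=\omega|_H+\sum_id\rho_i\wedge\vt_i .
\end{equation}
It remains to identify $g|_H$ and the $\vt_i$.

\begin{lemma}\label{lem:commute}
The fields $e_1,\dots,e_\ell,K_1,\dots,K_\ell$ form a commuting frame of $E$, and their Lie derivatives preserve $H$. For every section $X$ of $H$,
\begin{equation}\label{eq:C}
[e_i,X]=\nabla_{e_i}X-C_iX,\qquad\text{where } C_iX=(\rho_i-A)^{-1}X^{\eps_i}.
\end{equation}
\end{lemma}
\begin{proof}
Each $K_r$ preserves $(g,\T,A)$. Hence it preserves $H$ and commutes with all the listed fields.

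If $X\perp E_i$, then \eqref{eq:eig} gives $(\rho_i-A)\nabla_Xe_i=X^{\eps_i}$. Since $\nabla_Xe_i\in T^{\eps_i}$, it follows that
\begin{equation}\label{eq:nablae}
\nabla_Xe_i\in(\rho_i-A)^{-1}X^{\eps_i}+\C e_i,
\end{equation}
the inverse being taken on $E_i^\perp$. For $j\neq i$, the component $e_j^{\eps_i}$ is either $e_j$ or $0$. So $[e_i,e_j]$ is a combination of $e_i$ and $e_j$. It annihilates $\rho_i$ and $\rho_j$, hence it is zero.

By \eqref{eq:eig}, covariant derivatives along $E$ preserve $E$, and therefore also $H=E^\perp$. For a section $X$ of $H$, \eqref{eq:nablae} thus shows that $[e_i,X]$ differs from $\nabla_{e_i}X-C_iX\in H$ by a multiple of $e_i$. This multiple is zero because $[e_i,X]$ annihilates $\rho_i$.
\end{proof}

The bundle $E$ is invariant under conjugation. By the lemma, it is the complexification of an integrable real distribution. Let $\pi$ be the projection onto a local leaf space $S$. We identify $H$ with $\pi^*T^\C S$.

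\begin{lemma}
The tensors $A|_H$, $\T|_H$ and $g(\chi(A)^{-1}\cdot,\cdot)|_H$ descend to tensors $A_S$, $\T_S$ and $g_S$ on $S$.
\end{lemma}
\begin{proof}
We must show that their Lie derivatives along the frame of Lemma \ref{lem:commute} vanish. This is clear for the $K_r$. By \eqref{eq:A}, $\nabla_{e_i}A$ vanishes on $H$. As $C_i$ commutes with $A$ and $\T$, \eqref{eq:C} gives $\Lie_{e_i}A=\Lie_{e_i}\T=0$ on $H$. Moreover, on $H$,
$$
\Lie_{e_i}g=g(C_i\cdot,\cdot)+g(\cdot,C_i\cdot)=g\big((\rho_i-A)^{-1}\cdot,\cdot\big),
\qquad
\Lie_{e_i}\big(\chi(A)^{-1}\big)=(A-\rho_i)^{-1}\chi(A)^{-1}.
$$
These two contributions to the derivative of the third tensor cancel.
\end{proof}

Thus $g|_H=g_S[\chi]$ and $\omega|_H=\omega_S[\chi]$, where $\omega_S=g_S(\T_S\cdot,\cdot)$. Define $\theta_r$ by $\vt_i=\sum_r\partial_i\mu_r\,\theta_r$. These forms are real, because $\overline{\vt_i}=\vt_{\bar\imath}$. They vanish on $H$ and on the $e_i$, and $\theta_r(K_{r'})=-\delta_{rr'}$. By Lemma \ref{lem:commute}, the closed form $d\theta_r$ has $E$ in its kernel, so it is pulled back from $S$. Now \eqref{eq:partial} gives
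$$
0=d\omega=\sum_{r=1}^\ell d\mu_r\wedge\big((-1)^r\omega_S[t^{\ell-r}]-d\theta_r\big)+\sum_{r=0}^\ell(-1)^r\mu_r\,d\big(\omega_S[t^{\ell-r}]\big).
$$
Contracting with $e_1,\dots,e_\ell$ and using the invertibility of $(\partial_i\mu_r)$, we obtain \eqref{eq:dtheta}.

The case $r=\ell$ of \eqref{eq:dtheta} shows that $\omega_S$ is closed. The eigendistributions of $\T_S$ are involutive, since their sections lift to sections of $T^\pm$. So $S$ is para-K\"ahler. If $\alpha$ is pulled back from $S$, the right-hand side of \eqref{eq:crit} vanishes because $V\in E$. Lemma \ref{lem:crit}, applied on $S$, then shows that $A_S$ is parallel.

Finally, choose primitives $\alpha_r$ on $S$ of the forms \eqref{eq:dtheta} and write $\theta_r-\alpha_r=dx_r$. The forms $d\mu_r,\theta_r$ restrict to a coframe of $E$. Hence $(\mu,x,\pi)$ is a local diffeomorphism, and it identifies $(g,\T,A)$ with a model. \qed

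\subsection{Changes of coordinates and invariants: proof of (iii)}\label{sec:gauge}

Let $a_i=a_i(\rho_i)$ be functions of the same kind as the $F_i$. The forms $\sum_i\rho_i^{\ell-r}a_i\,d\rho_i$ are real and closed. So the substitution
\begin{equation}\label{eq:gauge}
\theta_r=\theta_r'+(-1)^{r-1}\sum_i\rho_i^{\ell-r}a_i\,d\rho_i
\end{equation}
is a change of the coordinates $x_r$. Since $\sum_r(-1)^{r-1}\partial_j\mu_r\,\rho_i^{\ell-r}=\chi_j(\rho_i)=\delta_{ij}\Delta_i$, it amounts to $\vt_i=\vt_i'+\Delta_ia_i\,d\rho_i$. It preserves \eqref{eq:dtheta}, \eqref{eq:om} and \eqref{eq:Amod}, and turns \eqref{eq:g} into
\begin{equation}\label{eq:general}
g=g_S[\chi]+\sum_i\Big(\Delta_iw_i\,d\rho_i^2+2b_i\,d\rho_i\,\vt_i'-\frac{F_i}{\Delta_i}(\vt_i')^2\Big),\qquad b_i^2+w_iF_i=1,
\end{equation}
where $b_i=\eps_i-F_ia_i$ and $w_i=a_i(\eps_i+b_i)$. Conversely, any functions $w_i,b_i,F_i$ of this kind with $b_i^2+w_iF_i=1$ arise locally in this way: choose $\eps_i\neq-b_i$ and put $a_i=w_i/(\eps_i+b_i)$. Where $F_i\ne0$, the choice $a_i=\eps_i/F_i$ gives the diagonal form $b_i=0$, and the choice $a_i=2\eps_i/F_i$ replaces $\eps_i$ by $-\eps_i$.

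Suppose that two germs have the same data in the sense of (iii). By the last observation we can make all their signs agree. Their forms $\alpha_r$ then differ by exact forms, which are absorbed into the $x_r$. So the germs are equivalent.

Conversely, the data are determined by the triple. The $\rho_i$ are the non-constant eigenvalues, and $F_i(\rho_i)=\Delta_i\,g(G_i,G_i)$ by \eqref{eq:Gi}. The manifold $S$ is the leaf space of $E=\ker\chi(A)$, with the tensors induced by $A$, $\T$ and $g(\chi(A)^{-1}\cdot,\cdot)$ on $E^\perp$. At a point where $F_i(\rho_i)=0$, \eqref{eq:Gi} shows that $G_i\in T^{-\eps_i}\setminus\{0\}$, and this determines $\eps_i$. \qed

\section{The four-dimensional case}\label{sec:four}

Let $n=2$. If $\ell=1$, then $S$ is any $2$-dimensional \pk manifold, $A_S=c\,\Id$ and
\begin{equation}\label{eq:l1}
g=(c-\rho)\,g_S+2\eps\,d\rho\,\theta-F(\rho)\,\theta^2,\qquad d\theta=-\omega_S .
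\end{equation}
If $\ell=2$, write $\rho=\rho_1$ and $\sigma=\rho_2$. Then $\vt_1=dx_1+\sigma\,dx_2$, $\vt_2=dx_1+\rho\,dx_2$ and
\begin{equation}\label{eq:l2}
\begin{aligned}
g&=2\eps_1\,d\rho\,\vt_1+2\eps_2\,d\sigma\,\vt_2-\frac{F_1(\rho)\,\vt_1^2-F_2(\sigma)\,\vt_2^2}{\rho-\sigma},\\
A&=\rho\,\partial_\rho\otimes d\rho+\sigma\,\partial_\sigma\otimes d\sigma+\partial_{x_1}\otimes(\mu_1\,dx_1+\mu_2\,dx_2)-\partial_{x_2}\otimes dx_1 .
\end{aligned}
\end{equation}
In the list of \cite[Theorem 2]{ms}, the Liouville metrics are \eqref{eq:l2} with $F_1F_2\ne0$. The first family with $\dim D=2$ is \eqref{eq:l1} with $F\neq0$, and the families with $\dim D=1$ are \eqref{eq:l1} with $F=0$. The other three families are \eqref{eq:l2} with real eigenvalues and $F_1=F_2=0$. In particular, the parameter $k$ in the last of these can be removed by a change of coordinates.

\begin{proof}[Proof of Corollary \ref{cor:four}]
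In any dimension, the complexification of $D$ is spanned by the vectors $G_i^\pm\in E_i^\pm$. By \eqref{eq:Gi}, $G_i^{-\eps_i}$ never vanishes, while $G_i^{\eps_i}$ vanishes exactly where $F_i(\rho_i)=0$. This gives the formula for $\dim D$.

(i) Consider \eqref{eq:l2} on a domain where $\rho\sigma\ne0$. Real eigenvalues with $F_1=0$ and $F_2$ nowhere zero give $\dim D=3$. Non-real eigenvalues $\sigma=\bar\rho$ with $F_1=F_2=0$ give $\dim D=2$.

(ii) By Proposition \ref{prop:dense}, the number of non-constant eigenvalues is $\ell$ on every open set, so the condition is necessary. For the converse we realize all configurations with a given $\ell$ at once. The quadric $b^2+wF=1$ in $\R^3$ is connected. Choose a smooth map $(w,b,F)$ from $(0,\infty)$ to it which takes the constant values $(0,1,0)$, $(0,-1,0)$, $(0,1,1)$ on three open intervals $I_1,I_2,I_3$. Use this map for every index in \eqref{eq:general}. By Section \ref{sec:gauge}, the result is locally a model. An eigenvalue with values in $I_1$, $I_2$ or $I_3$ has its gradient in $T^-$, in $T^+$ or non-isotropic, respectively.

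For $\ell=1$, $c<0$ and $\rho\in(0,\infty)$, this gives all three configurations. For $\ell=2$, the connected manifold $\{0<\rho<\sigma\}\times\R^2$ contains all configurations with real eigenvalues, up to exchanging $\rho$ and $\sigma$. Where $\rho$ and $\sigma$ lie in the same $I_k$, we have
$$
g=2b\,(d\mu_1dx_1+d\mu_2dx_2)+F\,dx_2\,(2dx_1+\mu_1dx_2),\qquad
d\mu_1\circ A=\mu_1d\mu_1-d\mu_2,\qquad d\mu_2\circ A=\mu_2\,d\mu_1,
$$
with $b$ and $F$ constant. There $g$, $g^{-1}$, $\omega$ and $A$ are polynomial in $(\mu,x)$. So the solution extends over a small disc in the $\mu$-plane centred at $(2a,a^2)$, with $a\in I_k$. Adding these three discs keeps the manifold connected and supplies the three configurations with non-real eigenvalues.
\end{proof}

\begin{ex}
Take $F_1=0$ and $F_2=1$, with the diagonal form for the second index:
$$
g=2\,d\rho\,(dx_1+\sigma\,dx_2)+(\sigma-\rho)\,d\sigma^2-\frac{(dx_1+\rho\,dx_2)^2}{\sigma-\rho}.
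$$
With $A$ as in \eqref{eq:l2}, we have $\dim D=3$ everywhere. By Theorem \ref{thm:einstein}, $g$ is Ricci-flat.
\end{ex}

\begin{rem}\label{rem:sign}
In \cite[Section 6.2.1]{ms} the case $\dim D=3$ is reduced to an equation $\rho_{x^4}=(\rho-\sigma)F$, in the notation of that paper, with $\rho=\rho(x^4)$. Its consequence $F_{x^3}/F=\sigma_{x^3}/(\rho-\sigma)$ is integrated there as $F=e^{H(x^4)}(\rho-\sigma)$, which leads to a contradiction. The correct integral is $F=\pm e^{H(x^4)}(\rho-\sigma)^{-1}$, and with it no contradiction arises.
\end{rem}

\section{Proof of Theorem \ref{thm:einstein}}\label{sec:einstein}

We first compute the Ricci form $\varrho=\Ric(\T\cdot,\cdot)$ of a model. Put
$$
Q_i=-\frac{(P_0F_i)'}{2P_0}.
$$

\begin{lemma}\label{lem:ricci}
$\varrho=\varrho_S+d\big(\sum_iQ_i(\rho_i)\,\eta_i\big)$.
\end{lemma}
\begin{proof}
Let $\Theta^s$ be a nowhere zero product of $n$ one-forms of type $s$, and write $\nabla\Theta^s=\xi^s\otimes\Theta^s$. The first Bianchi identity gives $\varrho(X,Y)=\tr(R(X,Y)|_{T^+})$, so $\varrho=-d\xi^+$. The relation $d\Theta^s=\xi^s\wedge\Theta^s$ determines the part of $\xi^s$ of type $-s$. If $\omega^n=\nu\,\Theta^+\wedge\Theta^-$, then $\xi^++\xi^-=-d\nu/\nu$. Denoting the part of a given type by a subscript, we have
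\begin{equation}\label{eq:xi}
\xi^+=(\xi^+)_--(\xi^-)_+-(d\nu/\nu)_+ .
\end{equation}
On $S$ choose closed forms $\Theta_S^\pm$, using coordinates adapted to $T_S^\pm$. Then $\varrho_S=d\big((d\nu_S/\nu_S)_+\big)$.

Let $\gamma_i^s$ be the one of $\beta_i,\eta_i$ that has type $s$, let $\delta=\prod_{i<j}(\rho_i-\rho_j)$, and take
$$
\Theta^s=\delta\,\gamma_1^s\wedge\dots\wedge\gamma_\ell^s\wedge\Theta_S^s .
$$
Since $\delta^2=\pm\prod_i\Delta_i$ and $\det\big(\chi(A_S)|_{T_S^+}\big)=\pm\prod_iP_0(\rho_i)$, the function $\nu$ is a constant multiple of $\nu_S\prod_iP_0(\rho_i)$.

The terms of $d\gamma_i^s$ containing $\omega_S[\chi_i]$ or $\omega_j$, $j\ne i$, do not contribute to $d\Theta^s$. Modulo these terms, and with $k_i=\sum_{j\ne i}(\rho_i-\rho_j)^{-1}$, equations \eqref{eq:struct} read
$$
d\eta_i\equiv-k_i\,d\rho_i\wedge\eta_i,\qquad d\beta_i\equiv\big(-k_i\,d\rho_i+\tfrac{\eps_i}2F_i'\eta_i\big)\wedge\beta_i .
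$$
As $d\delta/\delta=\sum_ik_i\,d\rho_i$, we get $(\xi^s)_{-s}=\frac s2\sum_{i:\,\eps_i=s}F_i'\eta_i$. Moreover, the types of $\beta_i$ and $\eta_i$ give
\begin{equation}\label{eq:dc}
d\rho_i\circ\T=\eps_i\,d\rho_i-F_i\,\eta_i ,
\end{equation}
so that $(d\rho_i)_+=\frac12\big((1+\eps_i)d\rho_i-F_i\eta_i\big)$. Substituting in \eqref{eq:xi} we find, up to a closed form,
$$
\xi^+=\frac12\sum_i\Big(F_i'+\frac{P_0'}{P_0}F_i\Big)(\rho_i)\,\eta_i-(d\nu_S/\nu_S)_+ .
$$
The lemma follows from $\varrho=-d\xi^+$.
\end{proof}

\subsection{Einstein metrics: proof of (i)}

Write $\sum_iQ_i(\rho_i)\eta_i=\sum_ru_r\theta_r$, so that $u_r=\sum_iQ_i(\rho_i)\,\partial_i\mu_r/\Delta_i$. Given $\lambda\in\R$, define at each point
$$
Q(t)=\lambda\chi(t)+\sum_i\frac{Q_i(\rho_i)}{\Delta_i}\chi_i(t)=\lambda t^\ell+\sum_{r=1}^\ell(-1)^{r-1}(u_r-\lambda\mu_r)\,t^{\ell-r}.
$$
This is the unique polynomial $\lambda t^\ell+\dots$ with $Q(\rho_i)=Q_i(\rho_i)$ for all $i$, and it is real. By Lemma \ref{lem:ricci}, \eqref{eq:dtheta} and \eqref{eq:om},
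$$
\varrho-\lambda\omega=\sum_rd(u_r-\lambda\mu_r)\wedge\theta_r+\varrho_S-\omega_S[Q].
$$
The $u_r$ depend on $\mu$ only. Hence this form vanishes if and only if $Q$ has constant coefficients and $\varrho_S=\omega_S[Q]$. These are the conditions in (i). \qed

\subsection{Einstein pairs: proof of (ii)}

Replacing $A$ by $A-c\,\Id$ translates the $\rho_i$, $A_S$ and the variable $t$, and leaves $g_S$ unchanged. So we may assume that $c=0$. Put $\hat g=\hat g_0=-\chi(0)^{-1}g(A^{-1}\cdot,\cdot)$. For $X,Z\in T^{-s}$ and $Y\in T^s$, equations \eqref{eq:A} and \eqref{eq:W} give
\begin{gather*}
\chi(0)\,(\nabla_X\hat g)(Y,Z)=g(A^{-1}V,X)\,g(A^{-1}Y,Z)+g(A^{-1}V,Z)\,g(A^{-1}Y,X),\\
(\nabla_XA^{-1})Y=\hat g(X,Y)\,\chi(0)A^{-1}V^s .
\end{gather*}
The first expression is symmetric in $X$ and $Z$, so $\hat g(\T\cdot,\cdot)$ is closed and $\hat g$ is para-K\"ahler. The left-hand side of \eqref{eq:crit} does not involve the metric, so the second identity shows that $A^{-1}\in\A(\hat g,\T)$.

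All points are regular for $(\hat g,\T,A^{-1})$, with $\hat\rho_i=1/\rho_i$. By Theorem \ref{thm:main} this triple is locally a model, whose data can be read off as in Section \ref{sec:gauge}. We have
$$
\hat\Delta_i=-\frac{\rho_i^{2-\ell}\Delta_i}{\chi(0)},\qquad
\hat g^{-1}(d\hat\rho_i,d\hat\rho_i)=-\frac{\chi(0)F_i(\rho_i)}{\rho_i^3\,\Delta_i},\qquad
\hat\chi(A^{-1})=\frac{A^{-\ell}\chi(A)}{\chi(0)} .
$$
Therefore
$$
\hat F_i(u)=u^{\ell+1}F_i(1/u),\qquad\hat P_0(u)=\frac{u^{n-\ell}P_0(1/u)}{P_0(0)},\qquad\hat g_S=-g_S[t^{\ell-1}],\qquad\hat A_S=A_S^{-1}.
$$
The metric $\hat g_S$ is parallel for $g_S$, so its Ricci tensor is $\Ric_S=g_S[Q]$. Since $Q_i=Q$, differentiating $\hat P_0\hat F_i$ gives
\begin{equation}\label{eq:hatQ}
t^\ell\,\hat Q_i(1/t)=-\tfrac{n+1}2F_i(t)-t\,Q(t).
\end{equation}

If the $\hat Q_i$ are restrictions of one real polynomial $\hat Q$ of degree at most $\ell$, then by \eqref{eq:hatQ} the $F_i$ are restrictions of one real polynomial $F$. Conversely, given such an $F$, the equation $(P_0F)'=-2P_0Q$ forces $F=-\frac{2\lambda}{n+1}t^{\ell+1}+\text{lower terms}$. The right-hand side of \eqref{eq:hatQ} then has degree at most $\ell$, so $\hat Q$ exists. In this situation
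$$
\hat g_S\big(\hat Q(\hat A_S)\cdot,\cdot\big)=g_S[Q]+\tfrac{n+1}2\,g_S\big(A_S^{-1}F(A_S)\cdot,\cdot\big),
$$
and this equals $\Ric_S$ if and only if $F(A_S)=0$. The criterion now follows from (i). The Einstein constant is the coefficient of $u^\ell$ in $\hat Q(u)$, which by \eqref{eq:hatQ} is $-\frac{n+1}2F(0)$. \qed

\section{Indefinite K\"ahler metrics}\label{sec:kahler}

\subsection{Proof of Theorem \ref{thm:kahler}}

The tensor $\T=\ii J$ satisfies $\T^2=\Id$, $g(\T\cdot,\T\cdot)=-g$ and $\nabla\T=0$, and $\omega$ is $\ii$ times the K\"ahler form. Conjugation now exchanges $T^+$ and $T^-$. The polynomial $P$ is still real, being the characteristic polynomial of $A$ on both. All computations above are $\C$-linear, and Section \ref{sec:prelim} applies as it stands. In Section \ref{sec:reduction}, the reality of $\T$ served only to choose the signs and to make $\T_S$ and the $\theta_r$ real. So, for any signs with $d\rho_j\ne0$ on $E_j^{\eps_j}$, we obtain \eqref{eq:dtheta}--\eqref{eq:Amod} with complex forms $\theta_r$ and a K\"ahler manifold $S$, where $\T_S=\ii J_S$.

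For non-real $\rho_j$ we can choose $\eps_{\bar\jmath}=-\eps_j$, because $\overline{E_j^s}=E_{\bar\jmath}^{-s}$. Then $\overline{e_j}=e_{\bar\jmath}$ and $\overline{Z_j}=-Z_{\bar\jmath}$, so $\overline{\vt_j}=-\vt_{\bar\jmath}$. For real $\rho_j$ the components $G_j^\pm$ are conjugate, hence both non-zero, and so $F_j\neq0$.

Apply \eqref{eq:gauge} with $a_j=\eps_j/F_j$ for real $\rho_j$ and $a_j=0$ otherwise. For real $\rho_j$, \eqref{eq:dc} gives $\vt_j'=-(\Delta_j/F_j)\,d\rho_j\circ\T$, which is imaginary. Thus $\overline{\vt_j'}=-\vt'_{\bar\jmath}$ for all $j$, and the forms $-\ii\theta_r'$ are real. Renaming them $\theta_r$ turns \eqref{eq:general} into \eqref{eq:gK}, and gives \eqref{eq:dtheta} and \eqref{eq:om} for the K\"ahler forms. The coordinates $x_r$ are found as before.

Conversely, given the data of the theorem, reverse these substitutions. This produces complex forms $\theta_r$ satisfying \eqref{eq:dtheta}--\eqref{eq:Amod}, which together with the $d\mu_r$ complete a coframe of $S$ to a coframe. Sections \ref{sec:models} and \ref{sec:einstein} do not use the reality of the $\theta_r$. They show that $J=-\ii\T$, which is real, is a parallel orthogonal complex structure, that $A$ solves \eqref{eq:A}, and that Theorem \ref{thm:einstein} holds. \qed

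\medskip
The following example, which can be checked without the theorem, shows that the case $F_j=0$ is needed.

\begin{ex}\label{ex:flat}
On $\C^2$ let $h(u,u')=u_1\overline{u'_2}+u_2\overline{u'_1}$, $g=\operatorname{Re}h$ and $v=(1,0)$. At the point $z$ put
$$
Au=h(u,z)\,v+h(u,v)\,z,\qquad\text{that is,}\qquad A=\begin{pmatrix}\bar z_2&z_1+\bar z_1\\0&z_2\end{pmatrix}.
$$
Then $A$ is Hermitian and
$$
(\nabla_XA)Y=g(X,Y)v+g(v,Y)X+g(JX,Y)Jv+g(Jv,Y)JX,
$$
which is \eqref{eq:A} with $V=2v$. The eigenvalues are $z_2$ and $\bar z_2$, so all points with $z_2\notin\R$ are regular. The fields $K_1,K_2$ span the totally isotropic plane $\C v$. In the normal forms of \cite{bmr}, the span of the $K_r$ is always non-degenerate.

The phenomenon is not confined to flat metrics. If all $\rho_j$ are non-real and all $F_j$ vanish, Lemma \ref{lem:ricci} gives $\Ric=\Ric_S$, and $S$ can be any K\"ahler manifold, with $A_S$ a multiple of the identity.
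\end{ex}

\subsection{Closed manifolds}

The new families do not appear on closed manifolds. Part (ii) below follows the maximum principle argument used for projectively equivalent metrics by Bolsinov and Matveev \cite{bm}.

\begin{prop}\label{prop:closed}
Let $M$ be closed and $A\in\A(g,\T)$.
\begin{enumerate}
\item[(i)] If $M$ is para-K\"ahler, then $A$ is parallel.
\item[(ii)] If $M$ is K\"ahler, of any signature, then the roots of $\chi$ are real at every point.
\end{enumerate}
\end{prop}
\begin{proof}
(i) At a maximum point of $\tr A$ we have $V=0$, and the Hessian of $\tr A$ is semi-definite. By the proof of Lemma \ref{lem:killing}, the Hessian vanishes on $T^+\times T^+$ and on $T^-\times T^-$. Since $T^\pm$ are real, it is zero. So the Killing field $\T V$ has zero $1$-jet at that point, and $V=0$ on $M$.

(ii) Otherwise, the largest imaginary part of a root of $\chi$ attains a positive maximum, at a point $p$ and a root $z$. Near $p$, let $f$ be the sum, with multiplicities, of the roots of $\chi$ close to $z$. By Cauchy's formula $f$ is smooth, and $\operatorname{Im}f$ has a local maximum at $p$.

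Let $L$ be the spectral subbundle of $A$ for the eigenvalues close to $z$. There is an orthogonal splitting $T^\C M=L\oplus\bar L\oplus L_0$ with $L_0$ real. We have $\grad f\in L$ at regular points, hence everywhere near $p$. So $df$ vanishes on $\bar L\oplus L_0$. Take a frame $Y_a$ of $L$ and a real frame $X_b$ of $L_0$, and let $Y$ be the component in $L$ of $\sum_a[\bar Y_a,Y_a]$. Then $f$ is annihilated by the real elliptic operator
$$
\sum_a(Y_a\bar Y_a+\bar Y_aY_a)+\sum_bX_b^2-Y-\bar Y .
$$
By Hopf's strong maximum principle, $\operatorname{Im}f$ is constant near $p$. This contradicts the independence of the $d\rho_i$ at regular points near $p$.
\end{proof}

\end{document}
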